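\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Lc}{\mathcal L}
\newcommand{\geom}{\mathrm{geom}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Swan}{Swan}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
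\DeclareMathOperator{\codim}{codim}

\title[Reduced trace functions and the Hodge index theorem]
{The probabilistic model for reduced trace functions, via the Hodge index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perret-Gentil showed that the Frobenius classes of a sheaf with large finite
monodromy behave like independent random variables at shifted points, and deduced
the distribution of short sums of characters and of Kloosterman sums modulo a prime
ideal. We give a short proof of this theorem, with a smaller and explicit error
term, from one application of the Hodge index theorem. It uses no \'etale
cohomology, no $L$-functions and no expansion into characters. The original
statement fails in some cases, for which we give counterexamples and prove the
corrected version.
\end{abstract}

\maketitle

\section{Introduction}

Multiplicative characters and hyper-Kloosterman sums over a finite field $\F_q$ are
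cyclotomic integers up to normalization, so they can be reduced modulo a prime
ideal. Lamzouri and Zaharescu \cite{LZ} proved that the partial sums of the Legendre
symbol are equidistributed modulo a fixed integer, and Perret-Gentil \cite{PG}
extended this to reductions of $\ell$-adic trace functions. The distribution results
of \cite{PG} all derive from one theorem, on the accuracy of a probabilistic model
\cite[\S3.4]{PG}. The aim of this note is to give a simpler proof of it.

\subsection{The accuracy theorem}

Let $\Fc$ be a sheaf on $\PP^1_{\F_q}$ of conductor $c$, with coefficients in a
finite field $k$ of order $Q$ and monodromy group $G=\SL_n(k)$, $\Sp_n(k)$ or
$\mu_d(k)$. Let $I\subset\F_q$ have $L\ge1$ elements, and let $h$ be a real class
function on $G^I$, with mean $\E(h)$. Write $\Err(h)$ for the error made when the
average over $x$ of $h$ at the Frobenius classes of $(x+a)_{a\in I}$ is replaced by
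$\E(h)$. Under hypotheses called coherence and compatibility, the theorem asserts
that
\begin{align}
\Err(h)&\ll LEq^{-1/2}\|h\|_\infty,\label{eq:add}\\
\Err(h)&\ll LEq^{-1/2}\,\E(h)\qquad\text{if }h\ge0.\label{eq:rel}
\end{align}
For the classical groups, $E=Q^{L\beta_++2\beta_-}$ with
$\beta_\pm=(\dim G\pm\rank G)/2$. For $\mu_d$, $E=d^L$ if $d$ is prime and
$E=d^{L+1}$ otherwise. The constants depend on $c$ and on the type of $G$.

\subsection{Overview of the results}

Theorem \ref{thm:model} below is the inequality
\begin{equation}\label{eq:main}
|\Err(h)|\le 4cL\,|G|^{L/2}q^{-1/2}\,\|h\|_2,\qquad \|h\|_2=\E(h^2)^{1/2}.
\end{equation}
Since $|G|\le Q^{\dim G}$ for the classical groups, we always have
$|G|^{L/2}\le E$. Hence \eqref{eq:main} sharpens \eqref{eq:add}.

For $h\ge0$ we have $\|h\|_2\le|G|^{L/2}\E(h)$, which gives \eqref{eq:rel} with
$|G|^L$ in place of $E$. This is at most $E$ when $G$ is cyclic or $L\le2$.

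We also recover the equidistribution of shifted sums \cite[\S6.1]{PG} and the
generalization of the Lamzouri--Zaharescu theorem.

\subsection{Corrections to the statement}

Theorem \ref{thm:model} departs from the statement in \cite{PG} at three points.
At each of them that statement is false, as shown in Section \ref{sec:comments}.
\begin{enumerate}
\item For classical $G$ and $L\ge3$, the estimate \eqref{eq:rel} fails. The factor
$|G|^L$ obtained above is best possible in general.
\item The three non-perfect groups $\SL_2(\F_2)$, $\SL_2(\F_3)$, $\Sp_4(\F_2)$ must
be excluded. The original proof assumes $Q>3$.
\item For cyclic $G$, the original hypotheses allow multiplicative relations among
the shifts of $\Fc$. These must be excluded.
\end{enumerate}
In fact we prove \eqref{eq:main} for every pair $(\Fc,I)$ for which \eqref{eq:add}
can hold over all finite extensions of $\F_q$; see Section \ref{subsec:necessary}.

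\subsection{The method and earlier work}

The proof in \cite{PG} expands into irreducible characters of $G^I$ and attaches a
sheaf to each. It then needs Deligne's Riemann hypothesis, the trace and
Euler--Poincar\'e formulas, Swan conductors of tensor products, and bounds for sums
of character degrees of groups of Lie type. The familiar alternative is to apply
Weil's bound to each twist of a Galois cover, as in \cite{Kosters}. That gives
$|G|^L$ in place of $E$, which is too weak for \eqref{eq:add}.

Here $h$ is treated all at once, as the divisor $\sum_u h(u)\Delta_u$ on the square
of the cover, where $\Delta_u$ is the graph of the automorphism $u$. Its
intersection with the graph of Frobenius is essentially the sum to be estimated. Its
self-intersection is small because the graphs add up to the pullback of the diagonal
of $\PP^1\times\PP^1$. The Hodge index theorem then gives \eqref{eq:main}.

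This adapts the proof of Weil's bound by Mattuck--Tate \cite{MT} and Grothendieck
\cite{Gro}, a point of view developed further by Hallouin and Perret \cite{HP}.
Chebotarev estimates with this dependence on the group are not new: see
Murty--Scherk \cite{MS} and Kowalski \cite[\S1]{Kow}, who argue with characters.
The contribution here is the direct derivation. The count of points in a fibre is
as in \cite{Kosters}.

In the proof that the shifts are independent, the commutator step is the usual one
behind Ribet's lemma \cite{Ribet}. The cycle argument is the idea behind the
compatibility condition of \cite{PG,PGGauss}. Kurlberg and Rosenzweig \cite{KR} met
a similar failure of independence in fixed characteristic.

\subsection{Structure of the paper}

Sections \ref{sec:setup} and \ref{sec:model} contain the notation and the statement.
Section \ref{sec:proof} is the whole proof. Sections
\ref{sec:gauss}--\ref{sec:families} give the applications, and Section
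\ref{sec:comments} the counterexamples.

\section{Technical setup}\label{sec:setup}

As in \cite{PG}, $\F_q$ has odd characteristic $p$, and $k$ has characteristic
$\ell\ne p$.

\subsection{Sheaves}

Let $\pi$ be the absolute Galois group of $\F_q(T)$, and $\pi^\geom\lhd\pi$ that of
$\overline\F_q(T)$. A middle-extension sheaf $\Fc$ of $k$-modules is used only
through its continuous representation $\rho:\pi\to\GL_n(k)$. We always assume that
\[\rho(\pi)=\rho(\pi^\geom)=G.\]
Let $\Sing(\Fc)\subset\PP^1(\overline\F_q)$ be the set of points where $\rho$
ramifies. Let $G_{x,0}\supset G_{x,1}\supset\cdots$ be the ramification subgroups
of $G$ at $x$, in the lower numbering. The conductor is
\[c=n+\sum_{x\in\Sing(\Fc)}(1+\Swan_x),\qquad
\Swan_x=\sum_{i\ge1}\frac{|G_{x,i}|}{|G_{x,0}|}\codim\,(k^n)^{G_{x,i}}.\]
The trace function $t:\F_q\to k$ is $t(x)=\tr\rho(\Frob_x)$ outside $\Sing(\Fc)$.
Its other values play no role. The choice between arithmetic and geometric Frobenius
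is also immaterial, since it only replaces $h(u)$ by $h(u^{-1})$.

For $a\in\F_q$, the substitution $T\mapsto T+a$ induces an automorphism $\tau_a$ of
$\pi$ preserving $\pi^\geom$. It is defined up to inner automorphisms, and
$\tau_a\tau_b=\tau_{a+b}$ up to inner automorphisms. The shift $[+a]^*\Fc$
corresponds to $\rho_a=\rho\tau_a$, and $\rho_a(\Frob_x)$ is conjugate to
$\rho(\Frob_{x+a})$.

\subsection{Divisors on the square of a curve}

Let $C$ be a smooth projective connected curve of genus $g$ over $\overline\F_q$.
On $C\times C$, the fibres $A=\{P\}\times C$ and $B=C\times\{P\}$ satisfy
$A^2=B^2=0$ and $A\cdot B=1$. The graph $\Delta_u$ of a nonconstant map $u:C\to C$
satisfies
\begin{equation}\label{eq:graph}
\Delta_u\cdot A=1,\qquad\Delta_u\cdot B=\deg u,\qquad\Delta_u^2=(2-2g)\deg u,
\end{equation}
the last by adjunction. By the Hodge index theorem \cite[Theorem V.1.9]{Har}, the
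intersection form is negative semidefinite on real divisors orthogonal to $A$ and
$B$. Two such divisors therefore satisfy the Cauchy--Schwarz inequality
\begin{equation}\label{eq:hodge}
(D\cdot D')^2\le(-D^2)(-D'^2).
\end{equation}

\subsection{Classical groups}\label{subsec:groups}

Let $G=\SL_n(k)$ or $\Sp_n(k)$ with $n\ge2$, other than $\SL_2(\F_2)$,
$\SL_2(\F_3)$ and $\Sp_4(\F_2)$. We use two standard facts \cite[Chapters 11 and
12]{Carter}, which the original proof also needs.
\begin{enumerate}
\item[(G1)] The group $G$ is perfect, and its proper normal subgroups consist of
scalars. Its quotient $\overline G$ by the scalars is a nonabelian simple group.
\item[(G2)] The automorphisms of $\overline G$ induced by
$v\mapsto M\sigma(v)M^{-1}$, with $M\in\GL_n(k)$ and $\sigma\in\Aut(k)$, form a
subgroup of index at most $2$ in $\Aut(\overline G)$.
\end{enumerate}

\section{Probabilistic model}\label{sec:model}

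\subsection{Model}

Let $U$ be the set of $x\in\F_q$ such that $x+a\notin\Sing(\Fc)$ for all $a\in I$.
Then
\begin{equation}\label{eq:U}
q+1-|U|\le 1+L(c-1)\le cL.
\end{equation}
When $U\neq\varnothing$, we put, for a real class function $h$ on $G^I$,
\[\Err(h)=\frac1{|U|}\sum_{x\in U}h\big((\rho(\Frob_{x+a}))_{a\in I}\big)-\E(h).\]
We say that the shifts of $\Fc$ by $I$ are \emph{independent} if
$(\rho_a)_{a\in I}:\pi^\geom\to G^I$ is surjective.

\subsection{Coherent pairs}

A finite subset of $\overline\F_q$ is \emph{$s$-compatible} if it can be totally
ordered so that no sum of between $1$ and $s$ differences $b-a$ with $a<b$ vanishes.
Repetitions are allowed in the sum.

\begin{example}\label{ex:box}
Every set is $1$-compatible, and a singleton is $s$-compatible for all $s$. A set is
also $s$-compatible if its coordinates in some $\F_p$-basis are represented by
integers differing pairwise by less than $p/s$. Indeed, order it lexicographically.
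The sums in question are then lexicographically positive integer vectors, with all
entries less than $p$ in absolute value.
\end{example}

\begin{definition}\label{def:coherent}
The pair $(\Fc,I)$ is \emph{coherent} in each of the following cases.
\begin{enumerate}
\item \emph{Classical case.} Up to conjugation, $G$ is as in Section
\ref{subsec:groups}. There is no geometric isomorphism
$[+a]^*\Fc\cong\Lc\otimes\sigma(\Fc)$ with $a\in\F_q^\times$, $\sigma\in\Aut(k)$
and $\Lc$ of rank one. The set $I$ is arbitrary.
\item \emph{Cyclic case.} The group $G=\mu_d(k)$ has order $d\ge2$, and
$\prod_{a\in I}\rho_a^{i_a}$ is nontrivial on $\pi^\geom$ for every nonzero
$(i_a)\in(\Z/d)^I$.
\item \emph{Kummer case.} The sheaf is a Kummer sheaf $\Lc_{\chi(f)}$, where $\chi$
and $G=\mu_d(k)$ have order $d\ge2$. The function $f$ has $s$ distinct zeros and
poles in $\overline\F_q$, none of order divisible by $d$, and $I$ is $s$-compatible.
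\end{enumerate}
\end{definition}

In the classical case, \cite{PG} also forbids isomorphisms involving the dual of
$\Fc$. We do not need this.

\begin{example}\label{ex:shift}
The condition on shifts in the classical case holds if the set of finite points with
non-scalar inertia is not stable under any nonzero translation. This applies to the
Kloosterman sheaves with monodromy $\SL_n(k)$ or $\Sp_n(k)$ (see \cite{PGMon}), for
which this set is $\{0\}$.
\end{example}

\subsection{Accuracy of the model}

\begin{theorem}\label{thm:model}
Suppose that $(\Fc,I)$ is coherent or, more generally, that the shifts of $\Fc$ by
$I$ are independent. Then every real class function $h$ on $G^I$ satisfies
\[|\Err(h)|\le4cL\,|G|^{L/2}q^{-1/2}\,\|h\|_2.\]
\end{theorem}

\section{Proof of Theorem \ref{thm:model}}\label{sec:proof}

\subsection{Sums over a Galois cover}

\begin{proposition}\label{prop:cheb}
Let $C\to\PP^1$ be a Galois cover over $\F_q$ with group $\Gamma$ of order $N$,
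where $C$ is smooth, projective and geometrically connected of genus $g$. Put
$R=2g-2+2N$. If $U\subset\PP^1(\F_q)$ consists of unramified points and $h$ is a
real class function on $\Gamma$ of mean zero, then
\[\Big|\sum_{x\in U}h(\Frob_x)\Big|
\le\Big(\frac RN\sqrt{2q}+q+1-|U|\Big)\sqrt N\,\|h\|_2.\]
\end{proposition}

\begin{proof}
Let $\Fr:C\to C$ be the Frobenius morphism, of degree $q$. Over $\overline\F_q$,
consider
\[D=\sum_{u\in\Gamma}h(u)\Delta_u,\qquad D'=\Delta_{\Fr}-qA-B.\]
By \eqref{eq:graph}, both are orthogonal to $A$ and $B$, and $-D'^2=2gq\le Rq$.

Since the cover is Galois, $\sum_v\Delta_v$ is the pullback of the diagonal of
$\PP^1\times\PP^1$. It is thus numerically equivalent to $N(A+B)$. Intersecting with
$\Delta_u$ gives
\[\sum_{v\ne u}\Delta_u\cdot\Delta_v=2N-(2-2g)=R.\]
These terms are nonnegative, being intersections of distinct irreducible curves.
Using $2|h(u)h(v)|\le h(u)^2+h(v)^2$, we get
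\[-D^2\le(2g-2+R)\sum_uh(u)^2\le2RN\|h\|_2^2.\]
Hence $|D\cdot D'|\le R\sqrt{2qN}\,\|h\|_2$ by \eqref{eq:hodge}.

On the other hand, $\Fr$ has zero differential, so its graph meets each $\Delta_u$
transversally. Therefore
\[D\cdot D'=D\cdot\Delta_{\Fr}=\sum_{(P,u)\,:\,\Fr(P)=u(P)}h(u).\]
Each such $P$ lies above some $x\in\PP^1(\F_q)$. The fibre above any
$x\in\PP^1(\F_q)$ is a single $\Gamma$-orbit stable under $\Fr$, so it carries
exactly $N$ pairs $(P,u)$ by the orbit--stabilizer formula. If $x\in U$, they
contribute $Nh(\Frob_x)$. For the other $x$ we use $|h(u)|\le\sqrt N\|h\|_2$.
Dividing by $N$ gives the result.
\end{proof}

\subsection{Independence of shifts}

\begin{proposition}\label{prop:indep}
If $(\Fc,I)$ is coherent, the shifts of $\Fc$ by $I$ are independent.
\end{proposition}

\begin{proof}
\emph{Classical case.} We claim that $\rho_a(\ker\rho_b)=G$ for $a\ne b$. By
translation we may take $b=0$. If the claim fails, this normal subgroup consists of
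scalars by (G1). Then $\overline\rho_a:\pi\to\overline G$ factors through $\rho$, by
a surjection $G\to\overline G$ which must kill the centre. So
$\overline\rho\tau_a=\varphi\overline\rho$ for some $\varphi\in\Aut(\overline G)$,
and hence $\overline\rho\tau_a^2=\varphi^2\overline\rho$. Being a square,
$\varphi^2$ lies in the subgroup described in (G2). Thus
\[\rho\tau_a^2=\omega\cdot M\sigma(\rho)M^{-1}\]
for a scalar function $\omega$ on $\pi$, which is necessarily a character. This
is an isomorphism $[+2a]^*\Fc\cong\Lc\otimes\sigma(\Fc)$. It is forbidden because
$2a\ne0$, which proves the claim.

Now fix $a\in I$. If $\rho_a$ maps two normal subgroups $H,H'$ of $\pi$ onto $G$,
then $\rho_a(H\cap H')\supset\rho_a([H,H'])=[G,G]=G$. It therefore maps
$\pi^\geom\cap\bigcap_{b\in I\setminus\{a\}}\ker\rho_b$ onto $G$. So the image of
$\pi^\geom$ contains each factor of $G^I$.

\emph{Cyclic case.} By hypothesis, no nontrivial character of the abelian group
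$G^I$ is trivial on the image of $\pi^\geom$. The image is thus $G^I$.

\emph{Kummer case.} Suppose that some nontrivial character of $G^I$ is trivial on
the image. Passing to a power, we may assume that it has prime order $r\mid d$. Then
$\prod_{a\in J}f(T+a)^{j_a}$ is an $r$th power in $\overline\F_q(T)$, for some
nonempty $J\subset I$ and integers $j_a$ prime to $r$.

Let $\Omega\subset\overline\F_q$ be the set of points where the order of $f$ is
prime to $r$. It has at most $s$ elements. It is nonempty because the geometric
monodromy group is all of $\mu_d$. Considering the order of the product at $z-a$
shows that
\begin{equation}\label{eq:cycle}
\text{for every }(z,a)\in\Omega\times J\text{ there is }(z',b)\in\Omega\times J
\text{ with }z'-z=b-a\ne0.
\end{equation}
Fix $a=\min J$ and iterate $z\mapsto z'$. We reach a cycle of length at most $s$.
The differences $b-a$ along it sum to zero, contradicting compatibility.
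\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:model}]
By Proposition \ref{prop:indep}, the shifts are independent. The fixed fields $K_a$
of the groups $\ker\rho_a$ are then linearly disjoint, also after extending the
constants to $\overline\F_q$. Their compositum defines a cover $C$ as in Proposition
\ref{prop:cheb}, with $\Gamma=G^I$ and $N=|G|^L$. By the Riemann--Hurwitz formula,
$R$ is the degree of its discriminant.

By Hilbert's formula for the different \cite[Chapter IV, Proposition 4]{Serre}, the
discriminant of each $K_a$ has degree
\[\sum_{x\in\Sing(\Fc)}\frac{|G|}{|G_{x,0}|}\sum_{i\ge0}(|G_{x,i}|-1)
\le|G|\sum_{x\in\Sing(\Fc)}(1+\Swan_x)\le c|G|.\]
Here we used that a nontrivial $G_{x,i}$ does not fix all of $k^n$. Locally on
$\PP^1$, the tensor product of the maximal orders of the $K_a$ is an order in the
compositum. Its discriminant is the product of theirs, raised to the power $N/|G|$,
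and is a multiple of the discriminant of the maximal order. Hence $R\le cLN$.

We may subtract $\E(h)$ from $h$, since this preserves $\Err(h)$ and does not
increase $\|h\|_2$. Proposition \ref{prop:cheb}, \eqref{eq:U} and $q\ge3$ give
\[|U|\,|\Err(h)|\le cL(\sqrt{2q}+1)\sqrt N\,\|h\|_2\le2cL\sqrt{qN}\,\|h\|_2.\]
This proves the theorem if $|U|\ge q/2$. Otherwise $cL>q/2$, and the trivial bound
$|\Err(h)|\le\|h\|_\infty\le\sqrt N\|h\|_2$ suffices.
\end{proof}

\section{Computations in the model}\label{sec:gauss}

The applications involve the largest normalized Gaussian sum
\[\gamma=\max_{\psi\ne1}\Big|\frac1{|G|}\sum_{v\in G}\psi(\tr v)\Big|,\]
where $\psi$ runs over the additive characters of $k$. For the classical groups,
\cite{PG} bounds $\gamma$ through Kim's exact evaluations, such as \cite{Kim}.
Averaging over a unipotent subgroup gives the same exponents. For $\SL_n$ this
argument is due to Li and Hu \cite{LH}.

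\begin{lemma}\label{lem:gauss}
We have $\gamma\ll_nQ^{-(n^2-1)/2}$ for $\SL_n(k)$, $\gamma\ll_nQ^{-n(n+2)/8}$ for
$\Sp_n(k)$, and $\gamma\le Q^{1/2}/d$ for $\mu_d(k)$.
\end{lemma}

\begin{proof}
For $\SL_n$, replace $v$ by $vu$ and average over upper unitriangular $u$. Since
$\tr(vu)=\tr v+\sum_{i<j}v_{ji}u_{ij}$, only upper triangular $v$ survive. Thus
\begin{equation}\label{eq:SL}
\sum_{v\in G}\psi(\tr v)=Q^{n(n-1)/2}\sum_{y_1\cdots y_n=1}\psi(y_1+\dots+y_n).
\end{equation}
The last sum is at most $nQ^{(n-1)/2}$ in modulus by Deligne's bound \cite{Del}, and
$|G|\gg Q^{n^2-1}$.

For $\Sp_{2m}$, write
$v=\left(\begin{smallmatrix}M&*\\W&*\end{smallmatrix}\right)$ and average over
$u=\left(\begin{smallmatrix}1&Y\\0&1\end{smallmatrix}\right)$ with $Y$ symmetric.
Since $\tr(vu)=\tr v+\tr(WY)$, only those $v$ with $W$ alternating survive. We count
them according to $j=\dim\ker W$, putting $\nu=\binom m2-\binom j2$.

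Choosing the kernel and then a form on the quotient shows that there are
$O_m(Q^\nu)$ choices for $W$. The linear map $M\mapsto M^tW-W^tM$ has rank $\nu$,
because its image consists of the alternating forms vanishing on
$\ker W\times\ker W$. The symplectic relation $M^tW=W^tM$ thus leaves $Q^{m^2-\nu}$
choices for $M$. Finally, $(M,W)$ determines $v$ up to the $Q^{m(m+1)/2}$ elements
$u$. As $|G|\gg Q^{2m^2+m}$, the surviving proportion is $O_m(Q^{-m(m+1)/2})$.

For $\mu_d$, the sum $\sum_{v\in G}\psi(v)$ is the average of the Gauss sums attached
to the characters of $k^\times/G$.
\end{proof}

For smaller $d$ we quote the same results as \cite{PG}. If $Q$ is prime, then
$\gamma\ll\min(Q^{1/8}d^{-3/8},Q^{1/4}d^{-5/8})$ by \cite[Theorem 1]{HBK}. By
\cite[Theorem 2]{BC}, for each $\delta>0$ there is $\alpha>0$ such that
$\gamma\ll_\delta Q^{-\alpha}$ whenever
\begin{equation}\label{eq:BC}
d>Q^\delta\quad\text{and}\quad d/\gcd(d,|F|-1)\ge Q^\delta
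\text{ for all proper subfields }F\subset k.
\end{equation}

\section{Equidistribution of shifted short sums}\label{sec:shifted}

\begin{theorem}\label{thm:equi}
Let $(\Fc,I)$ be coherent, let $w_a\in k^\times$ for $a\in I$, and let $b\in k$. For
$x$ uniform in $\F_q$,
\[\Big|P\Big(\sum_{a\in I}w_at(x+a)=b\Big)-\frac1Q\Big|
\le\varepsilon(L):=\gamma^L+5cL\,|G|^{L/2}q^{-1/2}.\]
\end{theorem}

\begin{proof}
Let $h$ be the indicator function of the condition $\sum_aw_a\tr v_a=b$ on $G^I$.
Its mean
\[\E(h)=\frac1Q\sum_\psi\psi(-b)\prod_{a\in I}
\Big(\frac1{|G|}\sum_{v\in G}\psi(w_a\tr v)\Big)\]
is within $\gamma^L$ of $1/Q$. Apply Theorem \ref{thm:model} with $\|h\|_2\le1$. By
\eqref{eq:U}, passing from $U$ to $\F_q$ changes a probability by at most $cL/q$,
and the claim is trivial if $U$ is empty.
\end{proof}

For $w_a=1$ this gives the equidistribution theorem of \cite[\S6.1]{PG}. Indeed,
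Section \ref{sec:gauss} yields $\gamma^L\le(\kappa Q^{-\alpha})^L$ with the exponents
$\alpha$ stated there. The constant $\kappa$ is omitted in \cite{PG}, but it is
needed for uniformity in $L$; see Section \ref{subsec:errors}.

Our second term is smaller than the original one. For classical $G$ it is
$O(cQ^{L\beta_+}q^{-1/2})$. For cyclic $G$ under \eqref{eq:BC} it is
$O(cLd^LQ^{-L\alpha}q^{-1/2})$ provided that $\alpha\le\delta/2$. This may be
assumed, and it holds for all the explicit exponents.

\section{Distribution of families of short sums}\label{sec:families}

We follow the variance argument of \cite{LZ,PG}. Let $(\Fc,I)$ be coherent, and let
$I_1,\dots,I_K$ be distinct subsets of $I$. Put $S_j(x)=\sum_{a\in I_j}t(x+a)$ and
$\Phi_x(b)=|\{j:S_j(x)=b\}|/K$. Expanding the square gives
\[V:=\frac1q\sum_{x\in\F_q}\sum_{b\in k}\Big(\Phi_x(b)-\frac1Q\Big)^2
=\frac1{K^2}\sum_{i,j}\Big(P(S_i=S_j)-\frac1Q\Big).\]
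For $i\ne j$, the difference $S_i-S_j$ is a sum with weights $\pm1$ over the
symmetric difference $I_i\triangle I_j$. Coherence passes to subsets of $I$, so
Theorem \ref{thm:equi} gives
\begin{equation}\label{eq:var}
\Big|V-\frac{1-1/Q}K\Big|\le\frac1{K^2}\sum_{i\ne j}\varepsilon(|I_i\triangle I_j|).
\end{equation}

\begin{proposition}[Partial intervals]
Let $q=p$, let $\Fc$ be a sheaf as in the classical or Kummer case, and suppose that
$\gamma<1$. Put $\Sigma(x)=t(1)+\dots+t(x)$ for integers $x\ge1$. Uniformly in
$b\in k$,
\[\frac{|\{1\le x\le p:\Sigma(x)=b\}|}p
=\frac1Q+O_c\bigg(\Big(\frac{\log|G|}{(1-\gamma)\log p}\Big)^{1/2}\bigg).\]
\end{proposition}

\begin{proof}
Take $K=\lfloor\log p/(2\log|G|)\rfloor$, $I_j=\{1,\dots,j\}$ and $I=I_K$. We may
assume that $K\ge1$ and that $p$ is large in terms of $c$. Then $(\Fc,I)$ is
coherent by Example \ref{ex:box}, and \eqref{eq:var} gives
\[V\ll_c\frac1{K(1-\gamma)}+Kp^{-1/4}\ll\frac1{K(1-\gamma)}.\]
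Consider the average of $\Phi_x(b-\Sigma(x))$ over $1\le x\le p$. It is within
$V^{1/2}$ of $1/Q$ by Cauchy--Schwarz. It is also within $K/p$ of the density in the
statement, since $\Sigma(x+j)=\Sigma(x)+S_j(x)$.
\end{proof}

Under \eqref{eq:BC} we have $1-\gamma\gg_\delta1$. For large $Q$ this follows from
\cite{BC}, and for the finitely many other $Q$ it suffices that $\gamma<1$. Now
$\mu_d$ spans $k$ additively by \eqref{eq:BC}. So a character $\psi$ constant on
$\mu_d$ is trivial on $(\zeta-1)k=k$, where $1\neq\zeta\in\mu_d$. We thus obtain the
error term $O((\log d/\log p)^{1/2})$ for multiplicative characters announced in the
introduction of \cite{PG}.

\section{Comments on the hypotheses and the error terms}\label{sec:comments}

\subsection{Independence is necessary}\label{subsec:necessary}

Suppose that the image of $\pi^\geom$ is a proper subgroup $H$ of $G^I$. Over some
finite extension of $\F_q$, and over all further ones, the arithmetic image is also
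$H$. A proper subgroup of a finite group misses some conjugacy class. The indicator
function $h$ of that class has $\Err(h)=-\E(h)$ over all these fields, so
\eqref{eq:add} fails.

The next two examples satisfy the hypotheses of \cite{PG} but have dependent shifts.

\begin{example}[Cyclic groups]
Let $p=7$, let $\chi$ be quadratic, and take
\[f=\frac{T}{(T+1)(T+3)},\qquad I=\{1,2,3,5\}.\]
The Kummer case of \cite{PG} requires that no nonempty sum of at most $\deg f_1$
elements of $I$ vanish, where $f_1$ is the numerator of $f$. This holds. The cyclic
simple case requires that no nonzero shift of $\Fc$ be geometrically a power of
$\Fc$. This also holds, as $\{0,-1,-3\}$ is stable under no nonzero translation.

However, each of $T+1,\dots,T+6$ occurs in exactly two of the functions $f(T+a)$
with $a\in I$. Their product is therefore a square.
\end{example}

\begin{example}[Non-perfect groups]
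Let $p=7$ and let $G$ be $\SL_2(\F_2)$, $\SL_2(\F_3)$ or $\Sp_4(\F_2)\cong S_6$.
Then $G$ has two generators and order prime to $p$. By \cite[Expos\'e XIII]{SGA1},
it is the group of a geometrically connected Galois cover of $\PP^1$ over some
$\F_q$, unramified outside $\{0,1,2\}$. The inertia groups generate $G$, so between
one and three points have non-scalar inertia. As in Example \ref{ex:shift}, the
condition on shifts holds, also for the dual.

A nontrivial one-dimensional character of $G$ gives geometrically a Kummer
character, attached to some $f=\prod_{i=0}^2(T-i)^{e_i}$ with $e_0+e_1+e_2=0$. Since
$\prod_{a\in\F_7}f(T+a)=1$, the shifts by $\F_7$ are dependent.
\end{example}

\begin{remark}
In the Kummer case, no condition on $I$ is needed if $p>(3L)^{s^2}$. The property
\eqref{eq:cycle} is symmetric in $\Omega$ and $J$, so it is enough that $\Omega$ be
$L$-compatible. The elements of $\Omega$ have at most $s^2$ coordinates in a basis of
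their $\F_p$-span. By Dirichlet's pigeonhole argument, some multiplier in
$\F_p^\times$ makes them all smaller than $p/(3L)$ in absolute value. Example
\ref{ex:box} then applies.
\end{remark}

\subsection{The error terms}\label{subsec:errors}

Let $p=3$, $\ell\ge5$ and $q\equiv1\pmod\ell$. Let $\Fc$ be given by the
$\ell$-torsion of the Legendre curve $y^2=x(x-1)(x-T)$. Then $G=\SL_2(\F_\ell)$
(see \cite{Hall}) and $c=5$. The singularities are $0,1,\infty$, with non-scalar
inertia groups of orders $\ell,\ell,2\ell$. By Example \ref{ex:shift}, $\Fc$
satisfies our hypotheses and those of \cite{PG}.

\begin{example}[The relative error]
Let $L\ge3$ and let $h$ be the indicator function of the identity of $G^I$. The
cover $C$ of Section \ref{sec:proof} has at least $L+1$ branch points, of index at
least $5$. So $2g-2\ge N(4(L+1)/5-2)$, whence $g\ge LN/5$. Over $\F_{q'}$ with
$q'=q^m$ and $m\to\infty$,
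\[\frac{\Err(h)}{\E(h)}=\frac{|C(\F_{q'})|-q'}{q'}+O_C\Big(\frac1{q'}\Big).\]
By Weil's theorem and Dirichlet's approximation theorem,
$|C(\F_{q'})|=q'-(2g+o(1))\sqrt{q'}$ along a sequence of values of $m$. The relative
error is then eventually at least $L|G|^L/(5\sqrt{q'})$ in modulus.

This matches our upper bound up to a constant. It contradicts \eqref{eq:rel}, because
$|G|^L/E=(\ell^3-\ell)^L/\ell^{2L+2}$ is unbounded as $\ell\to\infty$.
\end{example}

\begin{example}[The constant $\kappa$]
For $\ell=5$, formula \eqref{eq:SL} gives
\[\gamma\ge\frac{2+2\cos(2\pi/5)}{24}>5^{-3/2}.\]
The law of a sum of $L$ independent traces has a Fourier coefficient of modulus
$\gamma^L$, so it differs from $1/5$ by at least $\gamma^L/5$ at some point. Let
$q\to\infty$ and then $L\to\infty$. This shows that the term $\gamma^L$ in Theorem
\ref{thm:equi} cannot be replaced by $O(Q^{-3L/2})$ for $\SL_2$, uniformly in $L$.
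\end{example}

\begin{thebibliography}{99}

\bibitem{BC} J. Bourgain and M.-C. Chang, \emph{A Gauss sum estimate in arbitrary
finite fields}, C. R. Math. Acad. Sci. Paris 342 (2006).

\bibitem{Carter} R. W. Carter, \emph{Simple groups of Lie type}, Wiley, 1972.

\bibitem{Del} P. Deligne, \emph{Applications de la formule des traces aux sommes
trigonom\'etriques}, in SGA~$4\frac12$, Lecture Notes in Math. 569, Springer, 1977.

\bibitem{Gro} A. Grothendieck, \emph{Sur une note de Mattuck--Tate}, J. Reine Angew.
Math. 200 (1958).

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental
(SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Hall} C. Hall, \emph{Big symplectic or orthogonal monodromy modulo $\ell$},
Duke Math. J. 141 (2008).

\bibitem{HP} E. Hallouin and M. Perret, \emph{From Hodge index theorem to the number
of points of curves over finite fields}, arXiv:1409.2357.

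\bibitem{Har} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{HBK} D. R. Heath-Brown and S. Konyagin, \emph{New bounds for Gauss sums
derived from $k$th powers, and for Heilbronn's exponential sum}, Q. J. Math. 51
(2000).

\bibitem{Kim} D. S. Kim, \emph{Gauss sums for symplectic groups over a finite
field}, Monatsh. Math. 126 (1998).

\bibitem{Kosters} M. Kosters, \emph{A short proof of a Chebotarev density theorem
for function fields}, arXiv:1404.6345.

\bibitem{Kow} E. Kowalski, \emph{On the rank of quadratic twists of elliptic curves
over function fields}, arXiv:math/0503732.

\bibitem{KR} P. Kurlberg and L. Rosenzweig, \emph{Prime and M\"obius correlations
for very short intervals in $\F_q[x]$}, arXiv:1802.01215.

\bibitem{LZ} Y. Lamzouri and A. Zaharescu, \emph{Randomness of character sums modulo
$m$}, J. Number Theory 132 (2012).

\bibitem{LH} Y. Li and S. Hu, \emph{Gauss sums over some matrix groups},
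arXiv:1105.4513.

\bibitem{MT} A. Mattuck and J. Tate, \emph{On the inequality of
Castelnuovo--Severi}, Abh. Math. Sem. Univ. Hamburg 22 (1958).

\bibitem{MS} V. K. Murty and J. Scherk, \emph{Effective versions of the Chebotarev
density theorem for function fields}, C. R. Acad. Sci. Paris S\'er. I 319 (1994).

\bibitem{PG} C. Perret-Gentil, \emph{Distribution questions for trace functions with
values in cyclotomic integers and their reductions}, arXiv:1610.05087. References
are to the version of June 2017.

\bibitem{PGGauss} C. Perret-Gentil, \emph{Gaussian distribution of short sums of
trace functions over finite fields}, Math. Proc. Cambridge Philos. Soc. 163 (2017).

\bibitem{PGMon} C. Perret-Gentil, \emph{Integral monodromy groups of Kloosterman
sheaves}, Mathematika 64 (2018).

\bibitem{Ribet} K. Ribet, \emph{Galois action on division points of abelian
varieties with real multiplications}, Amer. J. Math. 98 (1976).

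\bibitem{Serre} J.-P. Serre, \emph{Local fields}, Springer, 1979.

\end{thebibliography}

\end{document}
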